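# Logarithmic Finite-Size Scaling of the Restricted Solid-on-Solid Model on a Complete Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the stationary behavior of the Restricted Solid-on-Solid (RSOS) growth model on a complete graph of $N$ nodes, for every value of the height restriction $m$. The size dependence of its saturation roughness was known only for $m=1$, and simulations had left it unresolved for $m>1$. We prove that the relevant scaling variable is $\theta=(\ln N)/m$. As $N\to\infty$, uniformly in $m$, the growth velocity is asymptotic to $(1-e^{-\theta})/\theta$, and the squared roughness is asymptotic to a function $W(\theta)$ defined through a gas of independent walkers. For all $N$ and $m$, the squared roughness lies within constant factors of $\theta^{-1}+\theta^{-2}$, so the interface is asymptotically flat exactly when $m\ll\ln N$. In that regime we obtain all the moments of the height fluctuations. In particular, $w^2_{\rm sat}\simeq m/(2\ln N)$, while the skewness and kurtosis diverge. At fixed $m$, saturation from a flat substrate takes a time of order at least $(\ln N)^3/\ln\ln N$.

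## 1. Introduction

The Kardar–Parisi–Zhang (KPZ) equation [1],

$$\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta, \tag{1}$$

describes an interface of height $h$ subject to surface tension, lateral growth and white noise $\eta$. For $\lambda=0$ it becomes the Edwards–Wilkinson (EW) equation. The behavior of the KPZ class in high dimensions is a long-standing problem. It is often approached through lattice models such as the Restricted Solid-on-Solid (RSOS) model [2], in which neighboring heights differ by at most $m$. In high dimensions, values $m>1$ are used to reduce layer-by-layer oscillations [3].

The complete graph of $N$ nodes is a natural stand-in for infinite dimension [4]. On it, the EW equation has saturation roughness $w^2_{\rm sat}\propto1/N$, and the KPZ equation behaves in the same way at large $N$ [5].

Marcos, Meléndez, Cuerno and Ruiz-Lorenzo [6] recently studied lattice models on this substrate. They explained the behavior of ballistic deposition analytically and solved the RSOS model for $m=1$. For $m>1$, their simulations showed a roughness that decreases with $N$, a pronounced left tail in the height distribution, and a relaxation time of order $m$. They drew $w^2_{\rm sat}\sim N^{-1/4}$ as a guide to the eye, noted that a logarithmic decay was also possible, and left the asymptotic law open.

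Related constraints occur in parallel computing. A window attached to the slowest processor was simulated in Ref. [7]. The RSOS model on a complete graph is also a fork–join queue with finite buffers [8]. Such queues admit a last-passage representation, and their throughput, which is our velocity, vanishes at fixed buffer size when the degree diverges [9]. An inverse-logarithmic decay of the throughput was found for window-controlled multicast in Ref. [10]. To our knowledge, these works give neither the roughness nor the sharp joint dependence of the velocity on $N$ and $m$.

Here we settle the question left open in Ref. [6], both at fixed $m$ and when $m$ varies arbitrarily with $N$. We also obtain the velocity, the height fluctuations in the flat regime, and a lower bound on the saturation time. No simulations are used.

Section 2 describes the model, and Section 3 defines the observables and scaling functions. Section 4 presents and discusses the results, and Section 5 concludes. The proofs are given in six appendices.

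## 2. The RSOS model on a complete graph

Let $N\ge2$ and $m\ge1$. We call $M=\min_i h_i$ the *floor*. As observed in Ref. [6], the RSOS rule only involves a comparison with $M$:

- Each node carries an independent Poisson clock of unit rate.
- When the clock of node $i$ ticks, $h_i$ increases by one if $h_i<M+m$. Otherwise the attempt is rejected.

The stationary state and the velocity are the same as for random sequential updates with time step $1/N$.

The *lag* of node $i$ is $y_i=M+m-h_i\in\{0,\dots,m\}$. The lags form a finite Markov chain in which the flat state can be reached from every state. The stationary law is therefore unique, and it is symmetric under permutations of the nodes.

Let $\Pi_i(s,t]$ be the number of ticks of clock $i$ in $(s,t]$. We have $h_i(t)\le M(s)+m+\Pi_i(s,t]$, with equality when $s$ is the time of the last rejection at $i$. Hence

$$M(t)-M(s)\le m+\min_i\Pi_i(s,t], \tag{2}$$

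and, in the stationary state,

$$y_i(t)=\sup_{s\le t}\{M(t)-M(s)-\Pi_i(s,t]\}. \tag{3}$$

The floor rises only when the lowest node ticks. The ticks of the currently lowest node, with ties broken by label, form a unit-rate Poisson process $\Pi_*$, so that

$$M(t)-M(s)\le\Pi_*(s,t]. \tag{4}$$

## 3. Definitions

### 3.1. Observables

A bar denotes the average over nodes, and brackets denote the average over the noise. The squared roughness is $w^2(t)=\langle\overline{(h_i-\bar h)^2}\rangle$. Its stationary value and the growth velocity are

$$w^2_{\rm sat}=\frac{N-1}{2N}\langle(y_1-y_2)^2\rangle,\qquad v=P(y_1>0). \tag{5}$$

We write

$$L=\ln N,\qquad \theta=\frac{L}{m},\qquad H_N=\sum_{k=1}^N\frac1k.$$

The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

### 3.2. Scaling functions

The scaling function of the velocity is

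$$V(\theta)=\frac{1-e^{-\theta}}{\theta}. \tag{6}$$

That of the roughness is defined through a *gas* of independent walkers. Choose $U$ uniformly in $[0,1)$. On each level $l\in\mathbb Z$, place an independent Poisson number of walkers with mean $(1-e^{-\theta})e^{\theta(l-U)}$. Each walker steps upward at unit rate.

At time $t$ the occupation numbers are again independent and Poisson, with $U$ replaced by $U+V(\theta)t$. The lowest position $\mathcal M(t)$ therefore satisfies

$$P(\mathcal M(t)>l\mid U)=\exp\left[-e^{\theta(l-U-V(\theta)t)}\right]. \tag{7}$$

Seen from $\mathcal M$, the gas is stationary, so the increments of $\mathcal M$ extend to all real times. This is a lattice version of the Brown–Resnick construction [11,12]. The role of exponential Poisson profiles at the edge of systems of independent particles was established in Ref. [13].

Take two further independent clocks $\Pi_1,\Pi_2$ and define

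$$Y_i=\sup_{u\ge0}\{\mathcal M(0)-\mathcal M(-u)-\Pi_i(-u,0]\},\qquad W(\theta)=\tfrac12\langle(Y_1-Y_2)^2\rangle. \tag{8}$$

Neither $N$ nor $m$ appears in this definition.

## 4. Results

### 4.1. Roughness and velocity

**Result 1 (scaling form).** *As $N\to\infty$, uniformly over all $m\ge1$,*

$$\frac{w^2_{\rm sat}}{W(\theta)}\to1,\qquad \frac{v}{V(\theta)}\to1,\qquad \frac{1-v}{1-V(\theta)}\to1. \tag{9}$$

**Result 2 (bounds at every size).** *There are absolute constants $c,C$ such that, for all $N\ge2$ and $m\ge1$,*

$$c\left[\frac{m}{\ln N}+\frac{m^2}{\ln^2N}\right]\le w^2_{\rm sat}\le C\left[\frac{m}{\ln N}+\frac{m^2}{\ln^2N}\right]. \tag{10}$$

*Likewise, $W(\theta)\asymp\theta^{-1}+\theta^{-2}$ for all $\theta>0$.*

The roughness thus vanishes if $m\ll\ln N$, stays of order one if $m\asymp\ln N$, and grows as $w_{\rm sat}\asymp m/\ln N$ if $m\gg\ln N$.

The mechanism at bounded $\theta$ is as follows. The floor is set by a few extreme laggards, which have suffered no rejection for a long time and therefore behave as independent walkers. Their density increases by a factor $e^\theta$ per level, as needed to go from one node to $N$ nodes in $m$ levels. The bulk of the interface follows the floor through Eq. (3). Result 2 is proved in Appendices A, C and D, and Result 1 and the statements on $W$ are proved in Appendix E.

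### 4.2. Height fluctuations

**Result 3 (flat regime).** *For $\theta\ge50$ and each integer $k\ge2$, the stationary moments are*

$$\langle(h_i-\bar h)^k\rangle=\frac1\theta\left[\frac{1+(-1)^kk}{k(k+1)}+O\!\left(\frac{\ln\theta}{\theta}\right)\right], \tag{11}$$

*where the implied constant depends only on $k$. In particular, whenever $m=o(\ln N)$,*

$$w^2_{\rm sat}\simeq\frac{m}{2\ln N},\qquad \text{skewness}\simeq-\frac13\sqrt{\frac{2\ln N}{m}},\qquad \text{kurtosis}\simeq\frac{\ln N}{m}. \tag{12}$$

The proof is in Appendix C. For $m=1$, Eq. (12) agrees with the exact value $(N-1)/(2NH_N)$ of Ref. [6].

The leading coefficients in Eq. (11) are the moments of the weight that equals $1$ for $-1<u<0$ and $(1-u)/u$ for $0<u<1$. Its flat negative part describes nodes waiting one level below the rest, and it produces the left tail.

### 4.3. Saturation time

**Result 4 (slow saturation).** *Fix $m$ and start from a flat substrate. For all sufficiently large $N$,*

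$$w^2\big((n+\tfrac12)H_N\big)\le3m^2L^{-2m}\quad\text{for all integers } 0\le n\le\frac{L^2}{2400\,m\ln L}-1. \tag{13}$$

*Moreover, $m/v=H_N+O(\ln L/L)$.*

The bound in Eq. (13) is much smaller than $w^2_{\rm sat}\simeq m/(2L)$. The roughness therefore cannot saturate before a time of order $(\ln N)^3/\ln\ln N$. The proof, in Appendix F, shows that until then the interface grows in bursts of $m$ layers, with period $H_N$.

### 4.4. Discussion

Equation (12) excludes a power-law decay of the roughness at any fixed $m$. It also suggests why the asymptotic law is hard to see numerically. For $m=10$, the value $\theta=1$ is reached only at $N\approx2\times10^4$. The forms $\theta^{-1}$ and $\theta^{-2}$ have local log–log slopes $-1/\ln N$ and $-2/\ln N$, which at $N=10^3$ are about $-0.14$ and $-0.29$. These values bracket the slope $-1/4$ drawn in Ref. [6], although the comparison is only indicative at such sizes.

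Two other features seen at moderate sizes change as $N\to\infty$ at fixed $m$. The rescaled height distribution keeps depending on $N$, since its skewness and kurtosis diverge. Also, a single time of order $m$ does not control the approach to saturation.

## 5. Conclusions

The stationary RSOS model on a large complete graph is governed by the ratio $(\ln N)/m$. At fixed $m$ the interface flattens as $w^2_{\rm sat}\simeq m/(2\ln N)$, far more slowly than the $1/N$ law of the continuum equations. A restriction of order $\ln N$ is already enough to prevent flattening.

Two questions remain open. We have characterized $W$ by Eq. (8), by two-sided bounds and by its large-$\theta$ asymptotics, but we have no closed form for it. We also have no upper bound on the saturation time to match Result 4.

## Appendix A. Exact stationary relations

### A.1. Height differences

Let $D=y_1-y_2=h_2-h_1$. For $d\ge0$, the probability fluxes between $D=d$ and $D=d+1$ balance. Since $D=d+1$ forces $y_1>0$,

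$$P(D=d)-P(y_1=d,\,y_2=0)=P(D=d+1).$$

The symmetric law of $D$ is thus largest at zero. Summing over $d\ge0$ gives $P(D=0)=P(y_2=0)$, that is,

$$P(h_1\ne h_2)=v. \tag{A.1}$$

Adding to $D$ an independent uniform variable on $(-\frac12,\frac12)$ gives a density bounded by $1-v$. Such a density has variance at least $1/[12(1-v)^2]$. Therefore

$$\langle D^2\rangle\ge\max\left\{v,\ \tfrac1{12}\left[(1-v)^{-2}-1\right]\right\}. \tag{A.2}$$

### A.2. A lower bound on the velocity

We locate the front by an exponential sum, as is done for noisy traveling waves [14]. For $\beta>0$, put $Z=\sum_ie^{-\beta h_i}$ and $\pi_i=e^{-\beta h_i}/Z$. Since $\ln Z+\beta M$ depends only on the lags, $\ln Z$ decreases at mean rate $\beta v$. Hence

$$\beta v=-\Big\langle\sum_{i:\,y_i>0}\ln[1-(1-e^{-\beta})\pi_i]\Big\rangle\ge(1-e^{-\beta})\Big\langle1-\sum_{i:\,y_i=0}\pi_i\Big\rangle.$$

A node with $y_i=0$ has $\pi_i\le e^{-\beta m}$, and on average there are $N(1-v)$ such nodes. Thus

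$$v\ge V(\beta)\left[1-Ne^{-\beta m}(1-v)\right]. \tag{A.3}$$

Taking $\beta=2\theta$, and using $N\ge2$ and $1-V(2\theta)\le\theta$, gives

$$v\ge\tfrac12V(2\theta),\qquad 1-v\le2\theta. \tag{A.4}$$

Equations (5), (A.2) and (A.4) prove the lower bound in Eq. (10). Taking instead $\beta=\theta(1+\ln L/L)$ gives, for $L\ge1$,

$$v\ge V\big(\theta(1+\ln L/L)\big)\left[1-(1-v)/L\right]. \tag{A.5}$$

## Appendix B. The lowest of $N$ free nodes

Let $\Pi(t)$ be a unit-rate Poisson process, and put $p(n,t)=P(\Pi(t)=n)$ and $F(n,t)=P(\Pi(t)\le n)$. Let $I(z)=1-z+z\ln z$ and $J(n,t)=tI(n/t)$, so that $J\le(t-n)^2/t$.

We use three standard facts. The first is that $F(j,j)\ge1/2$ for integer $j\ge0$. The second is the maximal form of Bennett's inequality,

$$P\Big(\sup_{s\le t}|\Pi(s)-s|\ge x\Big)\le2e^{-tI(1+x/t)}\le2e^{-x^2/(2t+2x)}. \tag{B.1}$$

The third, from Stirling's formula and Chernoff's bound, is

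$$c(1+J)^{-1/2}e^{-J}\le F(n,t)\le e^{-J}\qquad(0\le n\le t,\ n\in\mathbb Z). \tag{B.2}$$

Given integer initial heights $\xi_i\ge0$, the *free* heights are $\xi_i+\Pi_i(0,t]$. Let $\tilde M(t)$ be their minimum, and let $\tilde T_l$ be the first time at which $\tilde M\ge l$. The mean number of free nodes at or below level $l$ is $\Lambda(l,t)=\sum_iF(l-\xi_i,t)$. By independence,

$$1-\Lambda(l,t)\le P(\tilde M(t)>l)\le e^{-\Lambda(l,t)}. \tag{B.3}$$

The following lemma says that a free floor that has been slow remains slow, whatever the initial heights.

**Lemma.** *(a) For $\beta,t>0$, $r\ge0$ and integer $j\ge0$,*

$$P\big(\tilde M(t)+j+2\sqrt r\le e^{-\beta}(t+r),\ \tilde M(t+r)-\tilde M(t)>j\big)\le11\,e^{-\beta[j-rV(\beta)]}.$$

*(b) For $t_0>0$, $r\ge0$ and integers $l,j\ge1$,*

$$P\big(\tilde T_l\ge t_0,\ \tilde T_{l+j}-\tilde T_l\le r\big)\le e^{1+r}\left(\frac{l+j}{t_0}\right)^j.$$

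*Proof.* Since $p(n+1,t)=tp(n,t)/(n+1)$, we have for $l\ge0$

$$\Lambda(l+1,t)\ge\frac{t}{l+1}\Lambda(l,t). \tag{B.4}$$

(a) Put $q=e^{-\beta}$. As $V(\beta)\ge q$, the claim is trivial unless $j\ge qr$. Suppose that $l+j+2\sqrt r\le q(t+r)$.

In the identity $\Lambda(l+j,t+r)=\sum_kp(k,r)\Lambda(l+j-k,t)$, keep only the terms with $qr-2\sqrt r\le k\le j$. For these, $l+j-k\le qt$, so Eq. (B.4) gives $\Lambda(l+j-k,t)\ge q^{k-j}\Lambda(l,t)$. Also, $q^kp(k,r)=e^{-(1-q)r}p(k,qr)$. Under $p(\cdot,qr)$ the retained range has mass at least $\frac12-\frac14$, by the first fact above and Chebyshev's inequality. Hence

$$\Lambda(l+j,t+r)\ge\rho\,\Lambda(l,t),\qquad\rho=\tfrac14e^{\beta[j-rV(\beta)]}.$$

If $\tilde M(t)=l$ and $\tilde M(t+r)>l+j$, then some node is at level $l$ at time $t$, and all the others are above $l+j$ at time $t+r$. This has probability at most

$$[\Lambda(l,t)-\Lambda(l-1,t)]\,e^{1-\rho\Lambda(l,t)}.$$

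The sum over $l$ is at most $e\int_0^\infty e^{-\rho z}dz=e/\rho$, and $4e<11$.

(b) The densities of the individual passage times to level $l$ add up to $-\partial_t\Lambda(l-1,t)$. As in (a), the probability is at most

$$\int_{t_0}^\infty[-\partial_t\Lambda(l-1,t)]\,e^{1-\Lambda(l+j-1,t+r)}\,dt.$$

By Eq. (B.4), $\Lambda(l+j-1,t+r)\ge e^{-r}\Lambda(l+j-1,t)\ge\rho\Lambda(l-1,t)$, now with $\rho=e^{-r}[t_0/(l+j)]^j$. The integral is again at most $e/\rho$. ∎

## Appendix C. The flat regime

### C.1. Passage times

We use the standard queueing recursion [8,9], starting from $h_i=0$. Let $G_i(k)$ be the time at which node $i$ reaches level $k$. Let $T_k=\max_iG_i(k)$, with $T_k=0$ for $k\le0$. Then

$$G_i(k)=\max\{G_i(k-1),T_{k-m}\}+E_{i,k}, \tag{C.1}$$

where the $E_{i,k}$ are independent unit exponentials. In particular,

$$T_k-T_{k-m}\ge\max_iE_{i,k}. \tag{C.2}$$

The right side has mean $H_N$, so $v\le m/H_N\le1/\theta$.

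In the rest of this appendix, $\theta\ge50$ and $\varepsilon=6\ln\theta/\theta<1/2$. Since $L\ge\theta$, Eq. (A.5) gives $v\theta=1+O(\varepsilon)$.

### C.2. Successive steps of the floor are well separated

We claim that, for $k>m$ and $1\le j<m$,

$$P(T_k-T_{k-j}\le r)\le4e^r(2/\theta)^j. \tag{C.3}$$

Take $T_{k-m}$ as the origin of time and $k-m$ as the origin of heights. From then on no node below the new level $m$ is rejected. The times $T_{k-j}$ and $T_k$ thus become $\tilde T_{m-j}$ and $\tilde T_m$.

If $\tilde T_{m-j}\ge L/2$, part (b) of the Lemma gives the bound $e^{1+r}(2/\theta)^j$. Otherwise the event requires $\tilde T_m\le L/2+r$. By Eq. (C.2), this has probability at most

$$\exp(-\sqrt N e^{-r})\le e^re^{-\theta m/2}\le e^r(2/\theta)^j.$$

Adding the two bounds proves Eq. (C.3).

### C.3. Lags larger than one are rare

Let $1\le d<m$. Node 1 jumps out of states with $y_1>d$ at mean rate $P(y_1>d)$. Its jump to level $l$ is of this kind exactly when $G_1(l)>T_k$, where $k=l+d-m$. Therefore

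$$P(y_1>d)\le v\,\limsup_{l\to\infty}P(G_1(l)>T_k).$$

Put $\Gamma_n=E_{1,l-n+1}+\dots+E_{1,l}$. Iterating Eq. (C.1) $2m$ times, and using $G_1(l-2m)\le T_{k-m}$, gives

$$G_1(l)\le\max\Big\{\max_{d\le j<m}[T_{k-j}+\Gamma_{j-d+1}],\ T_{k-m}+\Gamma_{2m}\Big\}.$$

For $j<m$, the sum $\Gamma_{j-d+1}$ involves only levels above $k$, so it is independent of $T_k-T_{k-j}$. Use Eq. (C.3) together with $\min(1,x)\le x^\alpha$, where $\alpha=1-1/\ln\theta$. Then

$$P(T_k-T_{k-j}<\Gamma_{j-d+1})\le4(2/\theta)^{\alpha j}(1-\alpha)^{-j}\le4\varepsilon^j.$$

The last term contributes at most

$$P(T_k-T_{k-m}\le L/2)+P(\Gamma_{2m}>L/2)\le N^{-1/2}+4^mN^{-1/4}\le2\varepsilon^m.$$

Summing these bounds, and recalling that $y_1\le m$, we find

$$P(y_1>d)\le10\,v\,\varepsilon^d\qquad(d\ge1). \tag{C.4}$$

### C.4. Moments

The maximum of $k$ given heights advances at mean rate $v$. Its instantaneous rate is zero unless all $k$ lags are positive. It never exceeds $k$, and it equals $k$ if all these lags are one. By Eq. (C.4),

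$$v=kP(y_1,\dots,y_k>0)+O(v\varepsilon).$$

Let $b_i$ be the indicator of $y_i>0$, and put $f=\bar b$. Terms with repeated indices contribute $O(v/N)$ to $\langle f^k\rangle$. Hence $\langle f^k\rangle=v/k+O(v\varepsilon)$ for $k\ge1$, and for any polynomial $Q$,

$$\langle fQ(f)\rangle=v\int_0^1Q(x)\,dx+O(v\varepsilon).$$

Now $h_i-\bar h=\bar y-y_i$. By Eq. (C.4), every moment of $y_i-b_i$ of order at least one is $O(v\varepsilon)$. By Jensen's inequality, the same holds for $\bar y-f$. We may therefore replace $h_i-\bar h$ by $f-b_i$:

$$\langle(h_i-\bar h)^k\rangle=\langle f(f-1)^k+(1-f)f^k\rangle+O(v\varepsilon)=v\left[\frac{(-1)^k}{k+1}+\frac1{k(k+1)}+O(\varepsilon)\right].$$

This proves Result 3, and also the upper bound in Eq. (10) for $\theta\ge50$.

## Appendix D. Lags at bounded $\theta$

Fix $\theta_1$, assume $\theta\le\theta_1$, and work in the stationary state. Constants may depend on $\theta_1$. We prove that

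$$P(y_1\ge x)\le Ce^{-c\theta x}. \tag{D.1}$$

Since $w^2_{\rm sat}\le\langle y_1^2\rangle$, the choice $\theta_1=50$ then completes the proof of Eq. (10).

As $\theta y_1\le L$, we may take $N$ large, and hence $m\ge L/\theta_1$ large. We call an event *negligible* if its probability is at most $CN^{-c}$.

### D.1. The floor is free for a long time

Let $\tau=am/\theta$. The function $I(1+u)/u^2$ is decreasing. By Eq. (B.1), the probability that some clock deviates from its mean by $m/4$ or more during $[0,2\tau]$ is therefore at most

$$2N\exp\left[-\frac{L}{4\theta_1}\frac{I(1+u_1)}{u_1}\right],\qquad u_1=\frac{\theta_1}{8a}.$$

Fix $a$ so small that this is at most $2/N$. Outside this event, $|\Pi_i(s,t]-\Pi_j(s,t]|<m$ for all $i,j$ and all $0\le s\le t\le2\tau$.

Suppose that the last rejection at node $i$ up to time $t$ occurred at $s>0$. Let $j$ be a lowest node at time $s$. Then

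$$h_i(t)=M(s)+m+\Pi_i(s,t]>M(s)+\Pi_j(s,t]\ge h_j(t).$$

A node on the floor has thus suffered no rejection since time $0$. Free heights dominate true heights, so with $\xi_i=h_i(0)-M(0)$,

$$M(t)-M(0)=\tilde M(t)\quad\text{for all }0\le t\le2\tau. \tag{D.2}$$

This holds with probability at least $1-2/N$, for every initial configuration.

### D.2. A slowdown persists

Let $\sigma_b=\tau-[M(b\tau)-M((b-1)\tau)]$ be the slowdown of the floor in the $b$-th window. Fix $0<\delta\le4a/\theta_1$ and put

$$\beta=\frac{\delta m}{4\tau}=\frac{\delta\theta}{4a}\le1,$$

so that $V(\beta)\le1-\beta/3$. For $r\le\tau$ and $0\le x\le\delta m/4$, let $j=\lceil r(1-\beta/3)+x\rceil$. If Eq. (D.2) holds and $\sigma_1\ge\delta m$, then for large $N$,

$$\tilde M(\tau)+j+2\sqrt r\le\tau+r-\delta m/2\le e^{-\beta}(\tau+r),$$

because $\sqrt\tau=m\sqrt{a/L}=o(m)$. Part (a) of the Lemma gives

$$P\big(\sigma_1\ge\delta m,\ M(\tau+r)-M(\tau)>r(1-\beta/3)+x+1\big)\le11e^{-\beta x}+2/N. \tag{D.3}$$

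Take $r=\tau$ and $x=\delta m/48$. Since $\beta m\asymp L$, the event $\{\sigma_1\ge\delta m,\ \sigma_2<\delta m/24\}$ is negligible.

### D.3. A slowdown is always present

Choose a large integer $B\ge\theta_1/(4a)$ such that $B\tau\ge4m$ and $J(\lfloor B\tau-4m\rfloor,B\tau)\le L/2$. By Eq. (B.2), outside a negligible event some clock ticks at most $B\tau-4m$ times in $(0,B\tau]$. Equation (2) then gives

$$M(B\tau)-M(0)\le B\tau-3m. \tag{D.4}$$

Thus $\sigma_b\ge m/B$ for some $b\le B$. Applying Section D.2 at most $B$ times gives $\sigma_{B+1}\ge24^{-B}m/B$ outside a negligible event. By stationarity the same holds for $\sigma_1$.

We now fix $\delta=24^{-B}/B$, so that $\beta\asymp\theta$, and drop the condition on $\sigma_1$ in Eq. (D.3). The restriction $x\le\delta m/4$ can also be dropped, because the bound is already negligible at that value. Dividing a longer interval into $B$ equal parts, we obtain

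$$P\big(M(r)-M(0)\ge r(1-\beta/3)+x\big)\le Ce^{-c\theta x}+CN^{-c} \tag{D.5}$$

for all $r\le B\tau$ and $x\ge0$.

### D.4. The lag of a node

Suppose that node 1 has no rejection in $(-B\tau,0]$. Outside a negligible event, Eq. (D.4) then implies $\Pi_1(-B\tau,0]\le B\tau-2m$, which is itself negligible by Eq. (B.1). Up to a negligible event, the supremum in Eq. (3) may therefore be restricted to the last $B\tau$ units of time.

Put $u_b=b/\theta^2$. For $u_b\le u\le u_{b+1}$, Eq. (4) gives

$$\begin{aligned}M(0)-M(-u)-\Pi_1(-u,0]\le{}&\big\{M(0)-M(-u_b)-u_b(1-\beta/3)\big\}\\&+\big\{\Pi_*(-u,-u_b]-(u-u_b)\big\}\\&+\big\{u-\Pi_1(-u,0]\big\}-\beta u_b/3.\end{aligned}$$

If the left side reaches $x$ in this block, one of the three terms in braces reaches $\zeta_b=x/3+\beta u_b/9$. We apply Eq. (D.5) to the first term and Eq. (B.1), backward in time, to the other two.

When $b\ge1$ or $\theta x\ge1$, we have $u_{b+1}+\zeta_b\le C\zeta_b/\theta$. The block then contributes at most $Ce^{-c(\theta x+b)}+CN^{-c}$. In the remaining case this bound is trivial. There are $O(L)$ blocks, so for every integer $R\ge0$ and every $x\ge0$,

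$$P\Big(\sup_{R\theta^{-2}\le u\le B\tau}\{M(0)-M(-u)-\Pi_1(-u,0]\}\ge x\Big)\le Ce^{-c(\theta x+R)}+CN^{-c}. \tag{D.6}$$

Taking $R=0$ proves Eq. (D.1), since only values with $\theta x\le L$ matter.

The gas floor $\mathcal M$ also obeys Eq. (4). By Eq. (7), it obeys Eq. (D.5) for all $r$, with $1-V(\theta)\asymp\theta$ in place of $\beta/3$ and without the term $CN^{-c}$. Equation (D.6) therefore holds for $\mathcal M$, without that term and without the upper limit on $u$. In particular, $W(\theta)$ is finite.

## Appendix E. Convergence to the scaling form

It suffices to prove Eq. (9) along any sequence $m(N)$ for which either $\theta\le\theta_1$ or $\theta\to\infty$. Sections E.1–E.4 treat the first case, including $\theta\to0$, and Section E.5 treats the second.

Write $q=e^{-\theta}$ and $V=V(\theta)$, and keep $\tau$ from Appendix D. We have $1-q\asymp1-V\asymp V-q\asymp\theta$.

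### E.1. The floor moves uniformly on the scale $\tau$

For $t>L$, define $g(t)\in(0,t)$ by $J(g(t),t)=L$. Let $t_*=L/I(q)\asymp\tau$. Since $I(q)=\theta(V-q)$, we have $g(t_*)=qt_*$ and $m+g(t_*)=Vt_*$.

Differentiation gives $g'=(z-1)/\ln z$, where $z=g/t$. Thus $g'(t_*)=V$, and $g''=O(\theta/\tau)$ near $t_*$. For a large fixed integer $n$ and $0\le s\le2\tau$, it follows that

$$m+g(t_*+s/n)=V(t_*+s/n)+O(m/n^2).$$

For $t$ near $t_*$ and any fixed $\kappa>0$, Eq. (B.2) shows that $\min_i\Pi_i(0,t]\le g(t)+\kappa m$ with probability tending to one. Also, $\langle[\Pi_1(0,t]-g(t)]^2\rangle=O(m^2)$. The positive part of $\min_i\Pi_i(0,t]-g(t)$ therefore has mean $o(m)$.

Put $\Delta(t)=M(t)-M(0)-Vt$. Applying Eq. (2) to $n$ equal intervals gives

$$\langle\Delta(nt_*+s)_+\rangle\le O(m/n)+o(m).$$

Equations (A.4) and (A.5) give $v\ge V-o(\theta)$, so $\langle\Delta(nt_*+s)\rangle\ge-o(m)$. Hence $\langle|\Delta(nt_*+s)|\rangle\le O(m/n)+o(m)$.

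By stationarity, $\Delta(s)$ has the law of $\Delta(nt_*+s)-\Delta(nt_*)$. Since $n$ is arbitrary,

$$\langle|\Delta(s)|\rangle=o(m)\qquad(0\le s\le2\tau). \tag{E.1}$$

Taking $s=\tau$ gives $v=V+o(\theta)$, which proves both velocity statements in Eq. (9).

### E.2. The profile near the floor is exponential

Condition on $\xi_i=h_i(0)-M(0)\in[0,m]$. By Eqs. (D.2) and (E.1), we may discard initial configurations of total probability $o(1)$ and assume that

$$\tilde M(\alpha\tau)=V\alpha\tau+o(m)\quad\text{in probability, for each rational }\alpha\in(0,2].$$

Equation (B.3) then gives, for each $\kappa>0$,

$$\Lambda(\lfloor V\alpha\tau-\kappa m\rfloor,\alpha\tau)\to0. \tag{E.2}$$

It also shows that the least level $l_N$ with $\Lambda(l_N,\tau)\ge1/2$ equals $V\tau+o(m)$.

Put $z_i=V-\xi_i/\tau$. This is the speed that node $i$ needs in order to be near the floor at time $\tau$. Fix a small $\kappa>0$, and call node $i$ *typical* if $|z_i-q|\le\kappa\theta$.

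**Claim.** *If $t=\tau+o(\tau)$ and $l=Vt+o(m)$, the atypical nodes contribute $o(1)$ to $\Lambda(l,t)$.*

*Proof.* Only nodes with $n=l-\xi_i\ge0$ contribute. For a small rational $\eta\ne0$, move along the straight segment from $(n,t)$ to

$$n'=\lfloor Vt'-\eta^2m\rfloor-\xi_i,\qquad t'=(1+\eta)\tau.$$

The slope of the segment is $V'=V+O(|\eta|\theta)$. Along it, the ratio $z$ of the two coordinates equals $z_i+O(|\eta|\theta)$, and

$$\frac{dJ}{dt}=-\phi(z),\qquad\phi(z)=z-1-V'\ln z.$$

When $V'=V$, the function $\phi$ vanishes at $q$ and at $1$, and $\phi''\ge V$ on $(0,1]$. Replacing $V$ by $V'$ changes $\phi$ by $O(|\eta|\theta^2)$ on $[q-\kappa\theta,1]$. Moreover, $\phi$ is decreasing for $z<V'$, and $z_i\le V\le1-c\theta$.

Take $|\eta|$ small compared with $\kappa$. Along the segment we then have $\phi\ge c\kappa\theta^2$ if $z_i<q-\kappa\theta$, and $\phi\le-c\kappa\theta^2$ if $z_i>q+\kappa\theta$. Choose $\eta>0$ in the first case and $\eta<0$ in the second.

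In both cases $J$ decreases by at least $c\kappa|\eta|L$. As $J=O(L)$, Eq. (B.2) gives $F(n,t)\le F(n',t')$ for large $N$. The sum of the right sides over the nodes tends to zero by Eq. (E.2). ∎

Now let $\kappa\to0$ sufficiently slowly. For typical nodes, Stirling's formula $p(n,t)\simeq(2\pi n)^{-1/2}e^{-J(n,t)}$ gives

$$p(l_N+k-\xi_i,\tau+r)=p(l_N-\xi_i,\tau)\,e^{\theta(k-Vr)}[1+o(1)],$$

uniformly for $r=O(\theta^{-2})$ and $k-Vr=O(1/\theta)$. Indeed, in this range $z=q+o(\theta)$, so that $\partial_nJ=-\theta+o(\theta)$ and $(\partial_t+V\partial_n)J=o(\theta^2)$. At lower levels the terms decrease geometrically, with ratio $n/t\le1-c\theta$.

Let $\mu(l,t)$ be the mean number of free nodes on level $l$. Define $A_N$ by setting $(1-q)A_N$ equal to the sum of $p(l_N-\xi_i,\tau)$ over the typical nodes. For fixed integers $K,R\ge0$ and $r=R\theta^{-2}$, the preceding estimates give

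$$\sum_{k\le Vr+K/\theta}\left|\mu(l_N+k,\tau+r)-A_N(1-q)e^{\theta(k-Vr)}\right|=o(1+A_N). \tag{E.3}$$

Since $\Lambda(l_N-1,\tau)<1/2\le\Lambda(l_N,\tau)$, the case $r=0$ shows that $A_N\asymp1$. The subtracted profile is that of the gas, with the offset $U$ given by $e^{-\theta U}=A_N$.

### E.3. Coupling to the gas

Measure heights from $l_N$ and times from $\tau$, and fix $r=R\theta^{-2}$. In both the free system and the gas, call a particle *near* if it starts at or below $K/\theta$, and *far* otherwise.

We use Le Cam's inequality [15]: if independent particles lie in a region with probabilities $p_i$, their configuration in that region is within total variation distance $\sum_ip_i^2$ of a Poisson configuration with the same mean. Here $\max_ip_i\le F(\lfloor l_N+K/\theta\rfloor,\tau)\to0$ and $\sum_ip_i=O(1)$. By Eq. (E.3), the near particles of the two systems can thus be matched with probability $1-o(1)$. We give matched particles the same clocks.

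It remains to exclude the far particles. Take $K'$ large and $K\ge K'$. By Eqs. (7) and (B.1), with probability as close to one as desired, the lowest near particle stays below the line $s+K'/\theta$ for $0\le s\le r$. A far particle that comes on or below this line has conditional probability at least $1/2$ of ending at or below $r+K'/\theta+1$. It therefore suffices to bound the mean number of far particles that end there.

In the gas, the mean number of all particles ending there is bounded independently of $K$. Traced backward, each has a Poisson displacement with mean $qr=r-O(1/\theta)$ and standard deviation $O(1/\theta)$. The contribution of far particles thus tends to zero as $K\to\infty$, uniformly in $\theta$. For the free nodes this contribution differs by $o(1)$, as follows from Eq. (E.3) applied at time $r$ to all particles and at time $0$ to the near ones.

We let $N$, then $K$, then $K'$ tend to infinity, and use Eq. (D.2). The increments of $M$ and $\mathcal M$ over a time $R\theta^{-2}$ can then be coupled to agree with probability $1-o(1)$. Nodes 1 and 2 are far with probability $1-o(1)$, so the coupling can keep their clocks independent of the gas.

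Finally, delaying the start of the window by $s$ changes $U$ into $U+Vs$. Averaging over $s\in[0,1/V]$ makes the offset uniform modulo one, whatever the value of $A_N$. By stationarity, this averaging does not change the unconditioned law of the RSOS process. The coupling therefore holds with the gas of Section 3.2.

### E.4. Roughness

Restrict the suprema in Eqs. (3) and (8) to the last $R\theta^{-2}$ units of time. By Section D.4, this changes $y_i$ or $Y_i$ with probability at most $Ce^{-cR}+o(1)$. As $R$ is arbitrary, $(y_1,y_2)$ and $(Y_1,Y_2)$ can be coupled to agree with probability $1-o(1)$.

Both $\theta y_i$ and $\theta Y_i$ have uniform exponential tails. Equation (5) thus gives $w^2_{\rm sat}=W(\theta)+o(\theta^{-2})$. Together with Eq. (10), this proves Eq. (9) for bounded $\theta$.

### E.5. Large $\theta$

Equation (E.3) remains true if the parameter of the subtracted profile is $\theta[1+o(1)]$, so the same coupling works for a gas with that parameter. For each fixed real $\theta'>0$, the choice $m=\lceil L/\theta'\rceil$ therefore gives $w^2_{\rm sat}\to W(\theta')$.

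Passing to this limit in Eqs. (10) and (11) yields

$$W(\theta)\asymp\theta^{-1}+\theta^{-2}\quad(\theta>0),\qquad W(\theta)=\frac1{2\theta}\left[1+O\!\left(\frac{\ln\theta}{\theta}\right)\right]\quad(\theta\ge50).$$

Along a sequence with $\theta\to\infty$, both $w^2_{\rm sat}$ and $W$ are asymptotic to $1/(2\theta)$, and both $v$ and $V$ are asymptotic to $1/\theta$. This completes the proofs of Results 1 and 2.

## Appendix F. Saturation time

Fix $m$, take $N$ large, and use the notation of Section C.1. Iterating Eq. (C.1) gives

$$T_k=\max_{1\le j\le k}[T_{k-m-j+1}+X_j],\qquad X_j=\max_i\,(E_{i,k-j+1}+\dots+E_{i,k}). \tag{F.1}$$

For each $j$ the two summands involve disjoint levels, so they are independent.

Set $s=40m\ln L/L$. The variable $X_1$ is a sum of independent exponentials with rates $1,\dots,N$, so

$$\langle e^{\pm sX_1}\rangle=\prod_{i=1}^N(1\mp s/i)^{-1}\le e^{\pm sH_N+2s^2}. \tag{F.2}$$

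With $\alpha=1-1/L$, Jensen's inequality gives

$$\langle e^{sX_j}\rangle\le\langle e^{\alpha X_j}\rangle^{s/\alpha}\le(NL^j)^{s/\alpha}\le e^{s(H_N+2+2j\ln L)}.$$

For $k=(n-1)m+d$, with $n\ge0$ and $1\le d\le m$, put

$$\gamma_k=n(H_N+3s)+\frac{dL}{20m}.$$

Then $\gamma_k-\gamma_{k-m}=H_N+3s$ and $\gamma_k-\gamma_{k-1}\ge L/(20m)$.

We show by induction that $\langle e^{sT_k}\rangle\le e^{s\gamma_k}$. This is clear for $1-m\le k\le0$. For $k\ge1$, bounding the maximum in Eq. (F.1) by a sum gives

$$e^{-s\gamma_k}\langle e^{sT_k}\rangle\le e^{-3s^2}\Big[e^{2s^2}+\sum_{j\ge2}e^{s(2+2j\ln L)}L^{-2(j-1)}\Big]\le1.$$

The last inequality holds because the sum is $O(L^{-2})=o(s^2)$. By Jensen's inequality, $\langle T_k\rangle\le\gamma_k$. Together with Eq. (C.2), this gives $H_N\le m/v\le H_N+3s$.

For $n$ in the range of Eq. (13), we have $3(n+1)s\le L/20$. Markov's inequality gives

$$P(T_{nm}>nH_N+3L/20)\le e^{-sL/20}=L^{-2m}.$$

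By Eq. (C.2), $T_{nm+1}$ dominates a sum of $n+1$ independent copies of $X_1$. Equation (F.2) then gives

$$P\big(T_{nm+1}<(n+1)H_N-L/10\big)\le e^{-sL/10+2(n+1)s^2}\le L^{-2m}.$$

Let $t=(n+\frac12)H_N$. Outside these two events the floor is constant on $[t-L/4,t]$. In that case $y_1(t)=0$ unless clock 1 ticks fewer than $m$ times in this interval, which has probability $O(L^{m-1}N^{-1/4})$. Therefore

$$w^2(t)\le m^2P(y_1(t)>0)\le3m^2L^{-2m},$$

which proves Result 4.
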